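# Totally bounded elements: a sharp distance estimate and a finite universal axiomatization of W\*-probability spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the three main theorems of Ando, Arulseelan, Goldbring, Hart and Sinclair on totally bounded elements. Their characterization of these elements holds under weaker hypotheses, but its invariance hypothesis cannot be deleted. Their distance estimate, whose proof gives exponential bounds, is replaced by a linear estimate that is optimal up to a universal constant. Their infinite ∀∃-axiomatization of W\*-probability spaces is replaced by a finite universal one that retains ordinary multiplication.

## 1. Known results and new results

Let $M$ be a von Neumann algebra with a faithful normal state $\varphi$, acting on its GNS space with cyclic vector $\omega$ and modular data $J,\Delta$. Put
$$\|x\|_2=\|x\omega\|,\qquad \|x\|_\#^2=\tfrac12(\|x\|_2^2+\|x^*\|_2^2),\qquad R=2(1+\Delta)^{-1}.$$
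Call $x$ *right $K$-bounded* if $\|yx\|_2\le K\|y\|_2$ for all $y\in M$. Let $S_K$ be the set of $x$ such that $x$ and $x^*$ are right $K$-bounded. Such an $x$ has $\|x\|\le K$, because $\|(x^*x)^j\|_2\le K^{2j}$ for all $j$. Write
$$M_{\rm tb}=\bigcup_KS_K,\qquad D(x)=\inf_{b\in S_1}\|x-b\|_\#,$$
$$\beta_k(x)=\sup_{y\in S_1}\frac{\max(\|yx\|_2,\|yx^*\|_2)}{\max(\|y\|_2,1/k)}.$$
For $x\in S_n$, the quantity $\mathrm{TB}_{k,n}(x)$ of [1] is the maximum of $\beta_k(x)$ and its analogue for left multiplication.

The best previous results I know of are the following, all from [1].

* **Characterization** (Theorem 4.3). A strongly dense $*$-subalgebra $M_0\subseteq M_{\rm tb}$ equals $M_{\rm tb}$ if $M_0\cap S_1$ is $\|\cdot\|_\#$-complete and $M_0\omega$ is invariant under $\cosh(\log\Delta-a)^{-1}$ for all $a\in\mathbb N$.
* **Distance estimate** (Theorem 5.2). There are computable $k(n,d)$ and $\delta(n,d)>0$ such that $x\in S_n$ and $\mathrm{TB}_{k,n}(x)\le1+\delta$ imply $D(x)<d$. For $n\ge2$, the proof produces $\delta<d^2/n^2$ and $k>\exp(n^8/d^4)$.
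* **Axiomatization** (Theorem 6.1). W\*-probability spaces have an infinite ∀∃-axiomatization with ordinary multiplication and infinitely many sorts.

Arulseelan [2] treats weights, with the same invariance hypothesis. Dabrowski's earlier axiomatization [3] is universal, but it is infinite and uses smeared products in place of multiplication.

We prove three theorems.

**Theorem A.**

1. *Let $m$ be any nonconstant function on $[0,2]$ that extends holomorphically to a neighbourhood. Then $M_{\rm tb}$ is the only $\sigma$-weakly dense linear subspace $V\subseteq M_{\rm tb}$ such that $V\cap S_1$ is $\|\cdot\|_\#$-complete and $m(R)V\omega\subseteq V\omega$.*
2. *If $M$ is not finite, then for every $\varphi$ there is a strongly dense unital $*$-subalgebra $M_0\subsetneq M_{\rm tb}$ such that $M_0\cap S_1$ is complete.*

Each $\cosh(\log\Delta-a)^{-1}$ has the form $m(R)$ [1, Lemma 4.2]. The case $m(r)=r$ shows that the axiom scheme (A11) of [1] is redundant.

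**Theorem B.** *For every $x\in M$ and every $k\ge1$,*
$$D(x)\le\max(\beta_k(x)-1,\,0)+\frac{10^4}{k}.$$

So [1, Theorem 5.2] holds with $\delta=d/2$ and any $k>2\cdot10^4/d$, independently of $n$.

Both orders are optimal, already in $S_2(L^\infty[0,1])$. The element $(1+\delta)1$ has $\mathrm{TB}_{k,2}=1+\delta$ and $D=\delta$. If $p$ is a projection of measure $1/(4k^2)$, then $\mathrm{TB}_{k,2}(2p)\le1$ and $D(2p)=1/(2k)$.

As in [1], an *embedding* of W\*-probability spaces is a unital normal state-preserving $*$-homomorphism whose image is the range of a normal state-preserving conditional expectation.

**Theorem C.** *There is a finite universal theory, in a finite one-sorted language containing ordinary multiplication, whose models are exactly the structures $S_1(M,\varphi)$. Its axioms are the explicit polynomial identities and inequalities (U1)–(U6) of §5. Its category of models is equivalent to the category of W\*-probability spaces, and ultraproducts correspond to Ocneanu ultraproducts.*

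The main new tool is a pair of bounds for the Lagrange multiplier of the nearest-point problem for $S_1$ (Lemma 3). The use of Sakai's theorem for cutoffs and the $2\times2$ matrix trick come from [1].

## 2. Preliminaries

For a functional $\psi$, write $(x\psi x^*)(z)=\psi(x^*zx)$. Then $x$ is right $K$-bounded exactly when $x\varphi x^*\le K^2\varphi$. Right bounds are submultiplicative.

The set $S_1$ is convex, balanced and $\sigma$-weakly compact, hence $\|\cdot\|_\#$-complete. So there is a nearest-point map $\Pi:M\to S_1$ for $\|\cdot\|_\#$. It is $1$-Lipschitz and commutes with the adjoint.

We use the following known facts.

**(P1) Sakai's theorem** [6]. If $\psi\le\mu$ are normal positive functionals, then $\psi=h\mu h$ for some $0\le h\le1$ in $M$.

**(P2) Expectations.** Let $E:M\to N$ be a normal state-preserving conditional expectation. Then
$$\varphi(x^*zx)=\varphi(x^*E(z)x)\quad(x\in N,\ z\in M),$$
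$$\varphi(E(x)^*zE(x))\le\varphi(x^*zx)\quad(x\in M,\ z\in N_+).$$
Hence $S_K(N)\subseteq S_K(M)$ and $E(S_K(M))\subseteq S_K(N)$.

**(P3) Haagerup reduction** [5, Theorem 2.1 and its construction]. Call a space *tame* if its state is $\tau(\rho\,\cdot)$, where $\tau$ is a finite faithful normal trace and $\rho$ is a positive invertible element of the algebra. Every $(M,\varphi)$ embeds in some $(\widetilde M,\varphi)$, with expectation $E$ onto $M$, where $\widetilde M$ has tame subalgebras $M_n$ with normal state-preserving expectations $E_n$ and $\|E_nx-x\|_\#\to0$ for all $x$. (There $M_n$ is the centralizer of $\varphi(e^{-a_n}\cdot)$ for a bounded self-adjoint $a_n\in M_n$, which gives tameness.)

**(P4) Matrices** [1, Lemma 5.11]. Give $M_2(M)$ the state $\mathrm{tr}_2\otimes\varphi$, with $\mathrm{tr}_2$ normalized, and put $\hat x=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$. Then $\|\hat x\|_2=\|x\|_\#$ and $D(\hat x)=D(x)$. Also $\hat x\in S_K$ if and only if $x\in S_K$, and the entries of an element of $S_1$ lie in $S_1$. In particular $\Pi\hat x=\widehat{\Pi x}$.

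**(P5) The natural cone** [4]. Every normal positive functional on $M'$ is the vector functional of some $\zeta$ with $J\zeta=\zeta$.

**Lemma 1.** *For $x\in M$ and $K>0$ there is $e\in S_1$ with $0\le e\le1$ such that $ex$ is right $K$-bounded and*
$$\|1-e\|_2^2\le\varphi(1-e^2)\le\|x\|_2^2/K^2.$$

We call $e$ a *cutoff for $x$ at level $K$*.

*Proof.* Put $\mu=\varphi+K^{-2}x\varphi x^*$ and choose $e$ by (P1) with $e\mu e=\varphi$. Then $e\varphi e\le\varphi$ and $ex\varphi x^*e\le K^2\varphi$. Moreover $(1-e)^2\le1-e^2$ and $\varphi(1-e^2)\le\mu(1-e^2)=\mu(1)-1$. ∎

## 3. Lagrange multipliers

Let $a\in M_{\rm sa}$ and $\varepsilon\ge0$. An *$\varepsilon$-solution for $a$* is a triple $(b,h,\lambda)\in M_{\rm sa}\times M_+\times M_+$ such that
$$b\varphi b+h\varphi h=\varphi,\qquad \lambda h=\varepsilon1,\tag{1}$$
$$\operatorname{Re}\varphi(z\lambda b)=\operatorname{Re}\varphi(z(a-b))\qquad(z\in M_{\rm sa}).\tag{2}$$
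By (1), $b$ and $h$ lie in $S_1$.

**Lemma 2.** *Let $(b,h,\lambda)$ be an $\varepsilon$-solution for $a$. If $b',h'\in M_{\rm sa}$ and $b'\varphi b'+h'\varphi h'\le\varphi$, then*
$$\operatorname{Re}\varphi((b'-b)(a-b))+\varepsilon\varphi(h'-h)\le0.\tag{3}$$
*Moreover $\|b-\Pi a\|_2\le\sqrt\varepsilon$. If $(b',h',\lambda')$ is an $\varepsilon'$-solution for $a'$, then*
$$\|b-b'\|_2\le\|a-a'\|_2+|\varepsilon-\varepsilon'|^{1/2}.\tag{4}$$

*Proof.* The left side of (3) equals $\operatorname{Re}\varphi((b'-b)\lambda b+(h'-h)\lambda h)$. Since $\lambda\ge0$, this is at most
$$\tfrac12\varphi(b'\lambda b'+h'\lambda h')-\tfrac12\varphi(b\lambda b+h\lambda h)\le0.$$

Take $(b',h')=(\Pi a,0)$ in (3) and add the nearest-point inequality $\operatorname{Re}\varphi((b-\Pi a)(a-\Pi a))\le0$. This gives $\|b-\Pi a\|_2^2\le\varepsilon$.

Adding (3) for two solutions gives $\|b-b'\|_2^2\le\|a-a'\|_2\|b-b'\|_2+|\varepsilon-\varepsilon'|$, which implies (4). ∎

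**Lemma 3.** *In a tame space, every $a\in M_{\rm sa}$ has an $\varepsilon$-solution for each $\varepsilon\in[0,1]$, with the following bounds.*

1. *If $a\in S_2$, then $\lambda\le7$.*
2. *If $\varepsilon=0$, then $\|\lambda\|_2\le2\|a-b\|_2$.*

*Proof.* **The multiplier.** Minimize
$$G(b,h)=\|a-b\|_2^2-2\varepsilon\operatorname{Re}\varphi(h)$$
over $(b,h)\in M_{\rm sa}\times M$ subject to
$$C(b,h):=b\rho b+h\rho h^*-\rho\le0.$$
The feasible set is $\sigma$-weakly compact and $G$ is lower semicontinuous, so a minimizer $(b,h)$ exists. Put $c=a-b$.

Both $G$ and $C$ are convex, and $C(0,0)=-\rho$ is interior to $-M_+$. By the Lagrange multiplier theorem for convex programs [8, §8.3], there is a positive $\Lambda\in M^*$ such that $\Lambda(C(b,h))=0$ and $(b,h)$ minimizes $G+\Lambda\circ C$ without constraint. Differentiating gives, for all $z\in M$,
$$\Lambda(z\rho b+b\rho z)=\tau(z(c\rho+\rho c)),\qquad \Lambda(h\rho z)=\varepsilon\tau(\rho z).$$

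Taking the normal part of a functional is an $M$-bimodule map, and the normal part of $\Lambda$ lies between $0$ and $\Lambda$. So all three equations hold for this normal part, which is $\tau(\lambda\,\cdot)$ for some $\lambda\in L^1(M,\tau)_+$. Thus
$$\lambda b\rho+\rho b\lambda=c\rho+\rho c,\qquad \lambda h=\varepsilon1,\qquad \lambda C(b,h)=0.\tag{5}$$

If $\varepsilon>0$, then $\varepsilon h^*=h^*\lambda h\ge0$ and $\varepsilon C(b,h)=h\lambda C(b,h)=0$. If $\varepsilon=0$, then $\lambda(\rho-b\rho b)=0$. In that case use (P1) to replace $h$ by a positive element with $h\rho h=\rho-b\rho b$. Then $\tau(\lambda h\rho h)=0$, so still $\lambda h=0$. In both cases (5) holds with $0\le h\le1$ and $C(b,h)=0$.

**Boundedness.** Multiply the first equation of (5) on the right by $b$, and use $\lambda b\rho b=\lambda\rho-\varepsilon\rho h$. This gives
$$\lambda\rho+\rho\mu=w,\qquad\text{where }\mu=b\lambda b-\varepsilon h,\quad w=c\rho b+\rho cb.\tag{6}$$
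The map $L(x)=\rho x+x\rho$ is invertible on both $L^1(M,\tau)$ and $M$, with positive inverse $x\mapsto\int_0^\infty e^{-s\rho}xe^{-s\rho}\,ds$. Adding (6) to its adjoint gives $L(\lambda+\mu)=w+w^*$. Hence $\lambda+\mu\in M$. Since $0\le\lambda\le\lambda+\mu+\varepsilon$, also $\lambda\in M$. So $(b,h,\lambda)$ is an $\varepsilon$-solution.

**The first bound.** Every $x\in S_K$ satisfies $\|\rho^{\mp1/2}x\rho^{\pm1/2}\|\le K$. If $a\in S_2$, then $c\in S_3$, so $\|\rho^{-1/2}w\rho^{-1/2}\|\le6$. Therefore $L(\lambda+\mu)\le12\rho=L(6)$, and $\lambda\le6+\varepsilon$.

**The second bound.** Let $\varepsilon=0$, so that $\mu\ge0$. Put $g=2L^{-1}(\lambda)\ge0$ and $z=\rho g$. Then $\lambda=(z+z^*)/2$ and $\varphi(z^2)=\tau(\rho^2g\rho g)=\varphi(z^*z)$. Hence
$$\tau(z\lambda\rho)=\|z\|_\#^2,\qquad \tau(z\rho\mu)=\tau(\rho g\rho\mu)\ge0.$$
By (6), and since $b\in S_1$,
$$\|z\|_\#^2\le|\varphi(bzc)+\varphi(cbz)|\le\|c\|_2(\|z^*\|_2+\|z\|_2)\le2\|c\|_2\|z\|_\#.$$
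Thus $\|\lambda\|_2\le\|z\|_\#\le2\|c\|_2$. ∎

## 4. The distance estimate

Put $\chi_x(t)=\varphi(x^*tx)-\varphi(t)$. We first bound $D(x)$ by testing $\chi_x$ on positive elements of $S_1$. We then pass to the tests $y^*y$, with $y\in S_1$, that define $\beta_k$.

**Proposition 4.** *Let $x\in M$ and $A,B\ge0$. Suppose that*
$$\max(\chi_x(t),\chi_{x^*}(t))\le A\|t\|_2+B$$
*for all positive $t\in S_1$. Then $D(x)\le7A+40\sqrt B$.*

*Proof.* **Reductions.** For positive $t\in S_1(M_2(M))$,
$$\chi_{\hat x}(t)=\tfrac12(\chi_x(t_{11})+\chi_{x^*}(t_{22}))\le A\|t\|_2+B.$$
By (P4) we may therefore assume $x=a=a^*$.

Now use (P3). For positive $t\in S_1(M_n)$, (P2) gives
$$\chi_{E_na}(t)\le\chi_a(t)=\chi_a(Et)\le A\|t\|_2+B.$$
Since $E(S_1(M_n))\subseteq S_1(M)$, we also have $D_M(a)\le\|a-E_na\|_2+D_{M_n}(E_na)$. So we may assume that $M$ is tame.

Take the $0$-solution $(b,h,\lambda)$ of Lemma 3. Put $c=a-b$ and $d=\|c\|_2=D(a)$. Then
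$$\|\lambda\|_2\le2d,\qquad \lambda h=0,\qquad \operatorname{Re}\varphi(c\lambda b)=d^2.$$
By scaling, $\chi_a(t)\le A\|t\|_2+KB$ for positive $t\in S_K$.

**First test.** Let $f$ be a cutoff for $c$ at level $32$. Put $t=1-f^2\in S_2$ and $p=\varphi(t)^{1/2}\le d/32$. Since $\|t\|_2\le p$, the hypothesis gives $\|t^{1/2}a\|_2^2\le p^2+Ap+2B$. Also $\|t^{1/2}b\|_2\le p$. Therefore
$$\|(1-f)c\|_2\le\|t^{1/2}c\|_2\le\gamma:=\frac d{16}+\frac A2+\sqrt{2B}.$$

**Second test.** Let $e$ be a cutoff for $\lambda$ at level $1024$. Then $e\lambda e\in S_{1024}$, $\|e\lambda e\|_2\le2d$ and $\|1-e\|_2\le d/512$. Put
$$w=\lambda-e\lambda e=(1-e)\lambda+e\lambda(1-e),$$
so that $\|w\|_2\le4d$. If $u$ is right $K$-bounded and $v$ is right $1$-bounded, then
$$|\varphi(u^*wv)|\le\|(1-e)u\|_2\|\lambda v\|_2+\|\lambda eu\|_2\|(1-e)v\|_2\le\frac{Kd^2}{128}.$$

Taking $u=v=h$ gives $\varphi(he\lambda eh)\le d^2/128$. Taking $u=fc$ and $v=b$, and writing $c=fc+(1-f)c$, gives $|\varphi(cwb)|\le d^2/4+4d\gamma$.

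By (1), $\chi_a(t)\ge2\operatorname{Re}\varphi(ctb)-\varphi(hth)$ for every $t\ge0$. Hence
$$2Ad+1024B\ge\chi_a(e\lambda e)\ge2d^2-\frac{d^2}2-8d\gamma-\frac{d^2}{128},$$
and so
$$\tfrac{127}{128}d^2\le6Ad+12d\sqrt B+1024B.$$
If $d\le40\sqrt B$, we are done. Otherwise $1024B\le26d\sqrt B$, and $d\le\frac{128}{127}(6A+38\sqrt B)\le7A+40\sqrt B$. ∎

The positive square root of a positive element of $S_1$ need not be a usable test element. The next lemma supplies a substitute.

**Lemma 5.** *Let $t\in S_1$ be positive, let $\ell>0$, and put $s=t^2(t+\ell)^{-1}$. There is a right $1$-bounded $z$ with $z^*z=\ell s$ and $\|z^*\|_2\le\|z\|_2$.*

*Proof.* Put $T=t+\ell$. The vector $\xi=T^{-1/2}\omega$ is cyclic and separating. By (P5), choose $\zeta=J\zeta$ inducing the same functional on $M'$ as $\xi$. Then $\zeta$ is separating for $M'$, hence cyclic for $M$, and hence, applying $J$, cyclic for $M'$. So $y'\xi\mapsto y'\zeta$, for $y'\in M'$, defines a unitary $v\in M$.

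Put $g=vT^{-1/2}$. Then $g\omega=\zeta=JgJ\omega$, so $g$ is right $\ell^{-1/2}$-bounded. Thus $z=\ell^{1/2}gt$ is right $1$-bounded, with $z^*z=\ell s$ and $zz^*=\ell vsv^*$. It remains to show that $\varphi(vsv^*)\le\varphi(s)$.

We have $s=F(T)$, where $F(r)=(r-\ell)^2/r$ is increasing on $[\ell,\infty)$. Let $X=vTv^*=(g^{-1})^*g^{-1}$ and $X'=JXJ$. These operators commute. Since $\omega=g^{-1}\zeta=Jg^{-1}J\zeta$,
$$\varphi(s)=\langle F(X)X\zeta,\zeta\rangle,\qquad \varphi(vsv^*)=\langle F(X)X'\zeta,\zeta\rangle.$$
Because $J\zeta=\zeta$, these real numbers are unchanged when $X$ and $X'$ are interchanged. Therefore
$$2(\varphi(s)-\varphi(vsv^*))=\langle(F(X)-F(X'))(X-X')\zeta,\zeta\rangle\ge0.\qquad∎$$

**Lemma 6.** *Let $\kappa>0$, and suppose that $\|yx\|_2\le\max(\|y\|_2,\kappa)$ for all $y\in S_1$. Write $x=b+c$ with $b\in S_1$ and $c\ne0$. Then every positive $t\in S_1$ satisfies*
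$$\chi_x(t)\le6\kappa\max(\|t\|_2,\kappa)+4\kappa\|c\|_2.$$

*Proof.* Put $N=\max(\|t\|_2,\kappa)$ and $\ell_0=\kappa/\|c\|_2$. For $\ell>0$ let $s=t^2(t+\ell)^{-1}$. The function $\ell\mapsto\ell\varphi(s)$ is continuous and tends to $0$ as $\ell\to0$. So we can choose $\ell\in(0,\ell_0]$ such that $\ell\varphi(s)\le\kappa^2$, with equality unless $\ell=\ell_0$. In either case
$$\kappa^2/\ell\le\varphi(s)+\kappa\|c\|_2.\tag{7}$$

Take $z$ from Lemma 5, and let $e$ be a cutoff for $z^*$ at level $1$. Then $\|1-e\|_2\le\|z^*\|_2\le\kappa$. Both $ze$ and $ez^*$ are right $1$-bounded, so $ze\in S_1$. The hypothesis with $y=ze$ gives
$$\varphi(x^*esex)\le\max(\varphi(ese),\kappa^2/\ell).\tag{8}$$

For $u\in\{1,x\}$, the identity $s-ese=(1-e)s+es(1-e)$ gives
$$|\varphi(u^*(s-ese)u)|\le\|(1-e)u\|_2(\|su\|_2+\|seu\|_2)\le2N\|(1-e)u\|_2.$$
Here we used $s^2\le t^2$ and $t,te\in S_1$. Since $(1-e)/2\in S_1$, we have $\|(1-e)x\|_2\le2\kappa$. So the error is at most $2\kappa N$ for $u=1$ and at most $4\kappa N$ for $u=x$. With (7) and (8), this yields
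$$\chi_x(s)\le6\kappa N+\kappa\|c\|_2.$$

Finally, $r=t-s=\ell t(t+\ell)^{-1}$ satisfies $0\le r\le\ell_0$ and $r^2\le\ell s$, so $\|r\|_2\le\kappa$. As $\chi_b(r)\le0$,
$$\chi_x(r)\le2\operatorname{Re}\varphi(c^*rb)+\varphi(c^*rc)\le2\kappa\|c\|_2+\ell_0\|c\|_2^2=3\kappa\|c\|_2.$$
Adding the last two estimates proves the lemma. ∎

**Proof of Theorem B.** Put $\delta=\max(\beta_k(x)-1,0)$, $x'=x/(1+\delta)$ and $\kappa=1/k$. Then $\beta_k(x')\le1$. Testing with $y=1$ gives $\|x'\|_\#\le1$, so $\|x-x'\|_\#\le\delta$. It suffices to show that $d=D(x')\le10^4\kappa$, and we may assume $d>0$.

For $c=x'-\Pi x'$ we have $\|c\|_2,\|c^*\|_2\le\sqrt2\,d$. Apply Lemma 6 to $x'$ and to $x'^*$. The hypothesis of Proposition 4 then holds with $A=6\kappa$ and $B=6\kappa(\kappa+d)$. Hence
$$d\le42\kappa+40\sqrt{6\kappa(\kappa+d)}.$$
If $\kappa<10^{-4}d$, the right side is less than $0.0042d+0.98d<d$, a contradiction. ∎

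## 5. The finite universal axiomatization

### Two operations on $S_1$

**Lemma 7.** *If $0\le h,h'\le1$ and $\eta=\|h\varphi h-h'\varphi h'\|$, then $\|h-h'\|_2\le4\eta^{1/4}$.*

*Proof.* For $\delta>0$ put $u=h-h'$, $s=h+h'+\delta$ and $z=s^{-1}us^{-1}$. Since $-s\le u\le s$, we have $\|z\|\le\delta^{-1}$ and $\|s^{1/2}z\|\le\delta^{-1/2}$. With $\alpha=\|s^{-1/2}u\|_2$,
$$\eta/\delta\ge\varphi(hzh-h'zh')=\operatorname{Re}\varphi((s-\delta)zu)\ge\alpha^2-\sqrt\delta\,\alpha.$$
Thus $\|u\|_2\le\sqrt{2+\delta}\,\alpha\le\sqrt{2+\delta}\,(\sqrt\delta+\sqrt{\eta/\delta})$. Let $\delta\downarrow\sqrt\eta$ and use $\eta\le2$. ∎

By (P1) and Lemma 7, for each $x\in S_1$ there is a unique positive $\mathsf H(x)\in S_1$ with
$$\mathsf H(x)\varphi\mathsf H(x)+x\varphi x^*=\varphi.$$
Since $\|x\varphi x^*-x'\varphi x'^*\|\le2\|x-x'\|_2$ on $S_1$, we have
$$\|\mathsf H(x)-\mathsf H(x')\|_\#\le6\|x-x'\|_\#^{1/4}.\tag{9}$$

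**Lemma 8.** *In any W\*-probability space, a self-adjoint $a\in S_2$ has a unique $\varepsilon$-solution for each $\varepsilon\in(0,1]$. It satisfies $h\ge\varepsilon/7$.*

*Proof.* The element $b$ is unique by (4). It determines $h=\mathsf H(b)$ and $\lambda=\varepsilon h^{-1}$.

For existence use (P3). By Lemma 3, $E_na$ has an $\varepsilon$-solution $(b_n,h_n,\lambda_n)$ in $M_n$ with $h_n\ge\varepsilon/7$. Applying $E_n$ to the test elements in (1) and (2) shows that it is also a solution in $\widetilde M$. By (4) and (9), $b_n$ and $h_n$ converge strongly, and then so does $\lambda_n=\varepsilon h_n^{-1}$. The limit $(b,h,\lambda)$ is an $\varepsilon$-solution for $a$ in $\widetilde M$.

By (P2), we may take $(b',h')=(Eb,Eh)$ in (3). Since $a\in M$, this gives $\|Eb-b\|_2^2\le0$. Thus $b\in M$. By (P2) and uniqueness, $\mathsf H(b)$ is the same in $M$ and $\widetilde M$. So $h,\lambda\in M$. ∎

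Let $x,y\in S_1$ with $\varepsilon=\varphi(y^*y)>0$, and let $(b_0,h,\lambda)$ be the $\varepsilon$-solution for $2\hat x$ in $M_2(M)$. If $\theta$ is conjugation by $\operatorname{diag}(1,-1)$, then $(-\theta b_0,\theta h,\theta\lambda)$ is also a solution. By uniqueness, $b_0=\hat b$ for some $b\in S_1(M)$. Define
$$\mathsf Z(x,y)=b\quad(y\ne0),\qquad \mathsf Z(x,0)=\Pi(2x).$$
Lemma 2 gives, for all arguments,
$$\|\mathsf Z(x,y)-\mathsf Z(x',y')\|_\#\le2\|x-x'\|_\#+2\|y-y'\|_\#^{1/2}.\tag{10}$$

We now rewrite the defining equations without matrices or inverses. For any $b\in S_1$, we have $\mathsf H(\hat b)=\operatorname{diag}(h_1,h_2)$, where $h_1=\mathsf H(b)$ and $h_2=\mathsf H(b^*)$. Suppose these are invertible, and put $\lambda=\varepsilon\mathsf H(\hat b)^{-1}$ and $c=2x-b$. Equation (2) for $2\hat x$ is trivial on diagonal test elements. On off-diagonal ones it says
$$\varphi(zc+cz)=\varepsilon\varphi(zh_1^{-1}b+bh_2^{-1}z)\qquad(z\in M).$$
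Real parts have been dropped because both sides are complex linear in $z$. Replacing $z$ by $h_2zh_1$ gives the equivalent equation
$$\varphi\big(h_2zh_1(2x-b)+(2x-b)h_2zh_1\big)=\varepsilon\,\varphi(h_2zb+bzh_1).\tag{11}$$

### Language and axioms

The language has one sort, of diameter at most $2$, with metric $d$. Its symbols are:

* constants $1$ and $\mathbf i$;
* unary functions $*$ and $\mathsf H$;
* binary functions $\cdot$, $\oplus$ and $\mathsf Z$;
* a complex predicate $\varphi$, meaning a pair of real predicates.

On $S_1(M,\varphi)$, the metric comes from $\|\cdot\|_\#$, $\mathbf i$ is $i1$, and $x\oplus y=(x+y)/2$. The moduli of $\mathsf H$ and $\mathsf Z$ are (9) and (10). All other symbols are $1$-Lipschitz in each variable.

In the axioms, all variables are universally quantified. A linear combination inside $\varphi$ abbreviates the corresponding combination of values of $\varphi$. An inequality includes the assertion that its terms are real.

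* **(U1)** $(xy)z=x(yz)$, $\ 1x=x1=x$, $\ x^{**}=x$, $\ (xy)^*=y^*x^*$.
* **(U2)** $\varphi(1)=1$, $\ \varphi(x^*)=\overline{\varphi(x)}$, $\ \varphi(u\mathbf iv)=i\varphi(uv)$, $\ 2\varphi(u(x\oplus y)v)=\varphi(uxv+uyv)$.
* **(U3)** $0\le\varphi(y^*x^*xy)\le\min(\varphi(x^*x),\varphi(y^*y))$.
* **(U4)** $2d(x,y)^2=\varphi\big((x-y)^*(x-y)+(x-y)(x-y)^*\big)$.
* **(U5)** $\varphi(z^*\mathsf H(x)z)\ge0$ and $\varphi(\mathsf H(x)z\mathsf H(x)+x^*zx)=\varphi(z)$.
* **(U6)** With $b=\mathsf Z(x,y)$, $h_1=\mathsf H(b)$, $h_2=\mathsf H(b^*)$ and $\varepsilon=\varphi(y^*y)$: equation (11) holds, and $7\varphi(z^*h_jz)\ge\varepsilon\varphi(z^*z)$ for $j=1,2$.

### Proof of Theorem C

Every $S_1(M,\varphi)$ is a model by construction. The case $y=0$ of (U6) follows by continuity. Conversely, let $\mathcal B$ be a model.

**Step 1: $\mathcal B$ sits inside some $S_1$.** Extend $\varphi$ linearly to the monoid $*$-algebra $\mathcal A=\mathbb C[\mathcal B]$. Consider the $*$-ideal
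$$\mathcal N=\{\xi:\varphi(u\xi v)=0\text{ for all }u,v\in\mathcal B\}.$$
By (U2), $\mathbf i\equiv i1$ and $x\oplus y\equiv(x+y)/2$ modulo $\mathcal N$. So every element of $\mathcal A$ with coefficients in $\mathbb Z[i,\frac12]$ is congruent to $2^jx$ for some $j\ge0$ and $x\in\mathcal B$.

By (U3) and continuity in the coefficients, $\varphi$ is positive on $\mathcal A$, and left and right multiplication by each $x\in\mathcal B$ are contractions for the GNS seminorm. Let $(\pi,\omega)$ be the GNS representation and put $M=\pi(\mathcal A)''$. The right multiplications lie in $M'$. Hence $\omega$ is separating for $M$, and $\pi(\mathcal B)\subseteq S_1$ for the vector state of $\omega$.

By (U4), $\pi$ identifies $\mathcal B$ isometrically with a closed subset of $S_1$. This subset is closed under midpoints, hence convex, and is invariant under multiplication by $i$. Therefore $0\in\mathcal B$ and $\bigcup_{r>0}r\mathcal B=\pi(\mathcal A)$, which is $\|\cdot\|_\#$-dense in $M$.

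**Step 2: $\mathsf H$ and $\mathsf Z$ have their intended meanings.** By homogeneity and density, (U5) and (U6) hold for all $z\in M$. Thus (U5) identifies $\mathsf H$. For $y\ne0$, (U6) says that $h_1,h_2$ are invertible and that $\hat b$ is the first component of an $\varepsilon$-solution for $2\hat x$. Lemma 8 then identifies $\mathsf Z(x,y)$. Letting $y=2^{-j}1\to0$ gives $\mathsf Z(x,0)=\Pi(2x)$. In particular,
$$\Pi(2\mathcal B)\subseteq\mathcal B.$$

**Step 3: $\mathcal B=S_1$.** We use the classical projection iteration for variational inequalities [7]. Given $a\in\pi(\mathcal A)$, choose $s\in(0,1)$ with $sa\in\mathcal B$. The map
$$x\longmapsto\Pi((1-s)x+sa)$$
is a strict contraction of $S_1$ with fixed point $\Pi a$. It preserves $\mathcal B$, since $(1-s)x+sa\in2\mathcal B$ for $x\in\mathcal B$. Hence $\Pi a\in\mathcal B$. By density and continuity of $\Pi$, we get $S_1=\Pi(M)\subseteq\mathcal B$.

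**Step 4: embeddings.** An embedding of W\*-probability spaces preserves $S_1$ by (P2). Applying the expectation to $z$ shows that it preserves the equations defining $\mathsf H$ and $\mathsf Z(\cdot,y)$ for $y\neq0$. By uniqueness and continuity, it restricts to an embedding of models.

Conversely, an embedding of models $S_1(M)\to S_1(N)$ extends by scaling to a unital state-preserving $*$-homomorphism on $M_{\rm tb}$. By faithfulness and uniqueness of the GNS representation, this extends uniquely to a normal inclusion $M\subseteq N$. We write $\varphi$ for both states. We must find an expectation onto $M$.

Let $x\in S_1(M)$ and $0<s<1$, and put $h=\mathsf H(sx)$. This element is the same in $M$ and $N$. Testing $h\varphi h\ge(1-s^2)\varphi$ on spectral projections of $h$ gives $h\ge\sqrt{1-s^2}$. So $g_s=(1-h)/s^2\in M$ satisfies $0\le g_s\le1$. By (U5) in $N$,
$$\varphi(x^*zx)=\varphi(g_sz+zg_s)-s^2\varphi(g_szg_s)\qquad(z\in N).$$
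A $\sigma$-weak cluster point as $s\to0$ gives $g\in M_{\rm sa}$ with $\varphi(x^*zx)=\varphi(gz+zg)$ on $N$.

Apply this to $x=(1\pm y)/2$, where $y\in S_1(M)$, and subtract. We obtain $g'\in M_{\rm sa}$ with
$$\operatorname{Re}\varphi(z(y-g'))=0\qquad(z\in N_{\rm sa}).$$
So the $\|\cdot\|_2$-distances from $y$ to $M_{\rm sa}$ and to $N_{\rm sa}$ agree. By scaling and density this holds for all $y\in M$. By [1, Lemma 2.9], this condition is equivalent to the existence of a normal state-preserving expectation $N\to M$.

**Step 5: ultraproducts.** By [1, Theorem 5.5], $S_1$ of an Ocneanu ultraproduct is the metric ultraproduct of the sets $S_1(M_i)$. This identification respects the algebra operations and the state. It respects $\mathsf H$ and $\mathsf Z$ because, by Step 2, the axioms determine them from the remaining structure. ∎

## 6. Proof of Theorem A

### Part 1

We use standard modular smoothing. For a Schwartz function $f(s)=\int\check f(t)e^{ist}\,dt$, put
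$$T_f(x)=\int\check f(t)\,\Delta^{it}x\Delta^{-it}\,dt.$$
This is a normal map on $M$ with $T_f(x)\omega=f(\log\Delta)x\omega$. It sends $S_K$ into $S_{K\|\check f\|_1}$ [1, Lemma 2.12].

The operator $m(R)$ is an affine function of $R$ plus a Schwartz function of $\log\Delta$. Since $R$ preserves $M_{\rm tb}\omega$ [1, Corollary 3.6], the dense subspace $M_{\rm tb}$ has the stated properties. Let $V$ be any subspace with these properties.

Call $f$ *rapid* if both functions $f(s)e^{\pm s/2}$ are Schwartz.

**Claim.** *If $f$ is rapid and $T_fV\subseteq V$, then $T_fM\subseteq V$.*

With $f_1(s)=f(s)e^{-s/2}$, we have
$$T_f(x)\omega=\Delta^{1/2}T_{f_1}(x)\omega=JT_{f_1}(x)^*J\omega.$$
So $T_f(x)$ is right $\|\check f_1\|_1\|x\|$-bounded. The same argument applies to $T_f(x)^*=T_{\tilde f}(x^*)$, where $\tilde f(s)=\overline{f(-s)}$. Thus $T_f$ maps the unit ball of $M$ into some $S_C$.

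The set $V\cap S_C$ is bounded, convex and strong\*-closed, hence $\sigma$-weakly closed. Therefore the subspace $T_f^{-1}(V)$ has a $\sigma$-weakly closed unit ball. By the Krein–Šmulian theorem it is $\sigma$-weakly closed. It contains $V$, so it equals $M$. This proves the claim.

Now put $r=2/(1+e^s)$ and
$$f(s)=(m(r)-m(0))(m(r)-m(2)).$$
Then $T_fV\subseteq V$. Since $dr/ds=-r(2-r)/2$, the function $f$ and all its derivatives are $O(e^{-|s|})$. So $f$ is rapid, and $T_fM\subseteq V$.

As $m$ is nonconstant, $f$ has finitely many zeros. Choose $u\in C_c^\infty(\mathbb R)$ equal to $1$ near these zeros and near $0$. Put $u_j(s)=u(s/j)$. Then $u_j(1-u)=fg_j$ for some $g_j\in C_c^\infty(\mathbb R)$. For $x\in M_{\rm tb}$,
$$T_{u_j}(x-T_ux)=T_fT_{g_j}x\in V.$$
These elements lie in a fixed $S_K$, because $\|\check u_j\|_1$ does not depend on $j$. They converge to $x-T_ux$ in $\|\cdot\|_\#$. By completeness,
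$$x-T_ux\in V\qquad(x\in M_{\rm tb}).$$
In particular $T_uV\subseteq V$, so the claim gives $T_uM\subseteq V$. Hence every $x\in M_{\rm tb}$ lies in $V$. ∎

### Part 2

For $x\in M_{\rm tb}$, let $\pi'(x)\in M'$ be the operator $z\omega\mapsto zx\omega$. Then $\pi'(xy)=\pi'(y)\pi'(x)$.

For a contraction $Y\in M'$, the vector functional of $Y\omega$ on $M$ is dominated by $\varphi$. By (P1), it equals $h_Y\varphi h_Y$ for some positive $h_Y\in S_1$. Equivalently,
$$\pi'(h_Y)^*\pi'(h_Y)=Y^*Y.\tag{12}$$

Since $M'=JMJ$ is not finite, it contains mutually orthogonal, equivalent, infinite projections $p_0,p_1,\dots$. Passing to a subsequence, assume that $\|p_j\omega\|\le4^{-j}$ for $j\ge1$. Choose $v_j\in M'$ with $v_j^*v_j=p_0$ and $v_jv_j^*=p_j$, and put
$$w=\sum_{j\ge1}2^{-j}v_j,\qquad Y=1-p_0+w.$$
Then $Y(p_0-w)=0$. Let $q\in M'$ be the range projection of $p_0-w$. We have $Yq=0$ and $q\sim p_0$.

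On the other hand,
$$2^jv_j^*Y\omega=2^jv_j^*\omega+p_0\omega\longrightarrow p_0\omega.$$
So $\overline{M'Y\omega}$ contains $p_0\omega$, and hence also $\omega=Y\omega+(1-w)p_0\omega$. Thus $Y\omega$ is separating for $M$. It follows that $h=h_{Y/\|Y\|}$ is injective, while $\pi'(h)q=0$ by (12).

Define
$$M_0=\{x\in M_{\rm tb}:\ \pi'(x)q=\alpha q\text{ and }\pi'(x^*)q=\bar\alpha q\text{ for some }\alpha\in\mathbb C\}.$$
This is a unital $*$-subalgebra, and it has the three required properties.

* *It is strongly dense*, because it contains $hM_{\rm tb}h$ and $h$ is positive and injective.
* *The set $M_0\cap S_1$ is complete*, because $\pi'$ is continuous from $(S_1,\|\cdot\|_\#)$ to the strong operator topology.
* *It is proper.* Choose a projection $q'\in M'$ with $0<q'<q$. By (12), $q\pi'(h_{q'})^*\pi'(h_{q'})q=q'$, which is not a scalar multiple of $q$. So $h_{q'}\notin M_0$. ∎
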